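\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Model-free FTAP for measurable options]{The model-free Fundamental Theorem of Asset Pricing and Super-Replication Theorem for measurable options}
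\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Fundamental Theorem of Asset Pricing and a Super-Replication Theorem for a model-free market with countably many arbitrary Borel options. No continuity, growth condition or super-linear option is required, and the set of possible paths may be any analytic set. Hedges are iterated pointwise limits of semi-static portfolios, and optimal hedges exist. Both theorems extend to uncountable families of semicontinuous or ``tame'' options, such as digital and barrier options with all strikes and barriers. They fail for general uncountable families, and no countable ordinal bounds the number of iterations needed.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that risky assets can be traded at finitely many dates, that options $\varphi_i$, $i\in I$, written on them can be bought at time zero, and that no probabilistic model is given. Two questions arise.
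\begin{itemize}
\item[(Q1)] If no martingale measure fits the option prices, can this be exposed by trading?
\item[(Q2)] Is the largest model price of a further claim the cost of hedging it along every path?
\end{itemize}
Acciaio, Beiglb\"ock, Penkner and Schachermayer \cite{ABPS} answered both in the affirmative, using finite semi-static portfolios. They assume that the options are continuous, that one of them has a convex super-linear payoff which controls the others at infinity, and that the claim is upper semicontinuous (u.s.c.). With finite portfolios some such hypothesis is necessary: Davis and Hobson \cite{DH} found call prices which admit neither a model nor a model-independent arbitrage. To handle infinitely many calls, Cox and Ob{\l}\'oj \cite{CO} admitted limits of portfolios.

For \emph{finitely many} options, continuity and growth conditions have since been removed. This was done by Bouchard and Nutz \cite{BN} in a quasi-sure setting, and by Burzoni, Frittelli, Hou, Maggis and Ob{\l}\'oj \cite{BFHMO} path-wise, with an enlarged filtration and with hedging on a reduced set of paths. The extensions of \cite{ABPS} to \emph{infinitely many} options in \cite{CKT} and \cite[Section 2.2]{BFHMO} retain continuity and a condition at infinity. Path-wise duality with ordinary portfolios can fail for Borel claims \cite{BFM,BNT}.

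Closing the set of hedges under pointwise lower limits is an idea of Vovk \cite{Vo}; see also \cite{BK,BKN}. In this way Cheridito, Kiiski, Pr\"omel and Soner \cite{CKPS} obtain duality for Borel claims in continuous time, given a closed set of paths, continuous options and a traded power option. The closest result to ours is the recent Fundamental Theorem of Acciaio, Beiglb\"ock, Kolosov and Pammer \cite{ABKP}. It uses a closure under increasing limits, needs no super-linear option, and applies to arbitrary families of \emph{bounded continuous} payoffs. (It also covers American options, which we do not consider.) For arbitrary measurable constraints, Larsson, Ramdas and Ruf \cite{LRR} prove a bipolar theorem in which the cone and the topology are defined through the calibrated measures themselves.

Here we answer (Q1) and (Q2) for countably many options under no hypothesis beyond Borel measurability, with hedges defined without reference to any measure. We then pass to uncountable families of discontinuous options, which requires a different argument, and we show by examples that the results cannot be improved in the obvious directions.

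\subsection*{Fundamental Theorem of Asset Pricing}
Fix $d,T\in\N$, an initial price $x_0\in\R^d$, and a non-empty analytic set $\Omega\subseteq(\R^d)^T$ of paths $x=(x_1,\dots,x_T)$. In \cite{ABPS}, $d=1$ and $\Omega=\R_+^T$. Inequalities between functions are meant at every point of $\Omega$. The options are Borel functions $\varphi_i:\Omega\to\R$, each available for purchase at price $0$. An option that can also be sold is listed with both signs.

We write $\pi(f)=\int f\,d\pi$. For $J\subseteq I$, let $\M_J$ be the set of Borel probabilities $\pi$ on $\Omega$ under which the coordinate process is a martingale and
\[
\varphi_i\in L^1(\pi),\qquad \pi(\varphi_i)\le0\qquad(i\in J).
\]

\begin{definition}[Strategies]\label{def:str}
Let $\G$ be the cone of semi-static payoffs
\[
\sum_{n=1}^Na_n\varphi_{i_n}+(\Delta\bullet x)_T,\qquad
(\Delta\bullet x)_T:=\sum_{t=0}^{T-1}\Delta_t(x_1,\dots,x_t)\cdot(x_{t+1}-x_t),
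\]
with $a_n\ge0$ and $\Delta_t$ Borel. A function $f:\Omega\to(-\infty,\infty]$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
f\ge-K\Big(1+\|x\|+\sum_{i\in F}|\varphi_i|\Big)
\end{equation}
for some $K\ge0$ and some finite $F\subseteq I$. Let $\C_0$ be the set of admissible elements of $\G$. For a countable ordinal $\alpha>0$, let $\C_\alpha$ consist of the functions $\liminf_nf_n$, where $f_n\in\bigcup_{\beta<\alpha}\C_\beta$ and $\inf_nf_n$ is admissible. Put $\C=\bigcup_{\alpha<\omega_1}\C_\alpha$.
\end{definition}

Thus $\C$ is the smallest set containing $\C_0$ that is closed under lower limits of sequences with a common credit line. Its elements are Borel, and each of them involves only countably many options.

\begin{definition}[Arbitrage]
A \emph{model-independent arbitrage} is an $f\in\G$ with $f>0$. A \emph{free lunch} is an $f\in\C$ with $f>0$.
\end{definition}

To treat uncountable $I$ we need one more notion. Recall that a family of sets is a \emph{Vapnik--Chervonenkis (VC) class} if, for some $V$, there is no set of $V+1$ points on which it cuts out all subsets.

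\begin{definition}[Tame classes]\label{def:tame}
A family $(\psi_\theta)_{\theta\in\Theta}$ of real functions on $\Omega$, indexed by a Polish space, is \emph{tame} if $(\theta,x)\mapsto\psi_\theta(x)$ is Borel, each $\psi_\theta$ is a pointwise limit of a sequence of continuous functions, and the subgraphs $\{(x,r):r<\psi_\theta(x)\}$ form a VC class.
\end{definition}

\begin{assumption}\label{ass}
There are a countable set $I_0\subseteq I$, countably many tame classes, and Borel functions $w_1,w_2,\ldots\ge0$ which are integrable under every $\pi\in\M_{I_0}$, such that for each $i\in I\setminus I_0$:
\begin{enumerate}[(a)]
\item $\varphi_i\ge-w_n$ for some $n$;
\item $\varphi_i$ is lower semicontinuous (l.s.c.), or differs by a constant from a member of one of the tame classes.
\end{enumerate}
\end{assumption}

\emph{For countable $I$ the assumption is void}: take $I_0=I$. It holds in \cite{ABPS}, where the super-linear option is $\varphi_0=g(x_T)$: take $I_0=\{0\}$ and $w_n=n(1+\sum_t|g(x_t)|)$. It holds for the European options of \cite{ABKP}. It also holds for any collection of calls, puts, digitals, barrier, Asian and lookback options, at arbitrary prices (Corollary~\ref{cor:def}).

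\begin{theorem}[FTAP]\label{thm:ftap}
For any family $(\varphi_i)_{i\in I}$ of Borel options the following are equivalent:
\begin{enumerate}[(i)]
\item There is no free lunch.
\item $\M_J\neq\emptyset$ for every countable $J\subseteq I$.
\end{enumerate}
If $I$ is countable, or more generally if Assumption~\ref{ass} holds, they are equivalent to
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item $\M_I\ne\emptyset$.
\end{enumerate}
\end{theorem}

\subsection*{Robust Super-Replication Results}
A function $\Phi$ is \emph{upper semianalytic} if all sets $\{\Phi>r\}$ are analytic. Borel functions have this property.

\begin{theorem}[Super-Replication]\label{thm:sr}
Let $I$ be countable, or more generally let Assumption~\ref{ass} hold. For every admissible upper semianalytic $\Phi:\Omega\to(-\infty,\infty]$,
\[
p^M(\Phi):=\sup_{\pi\in\M_I}\pi(\Phi)=\inf\{c\in\R:\ c+f\ge\Phi\text{ for some }f\in\C\}=:p^R(\Phi).
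\]
The infimum is attained whenever it is finite.
\end{theorem}

No upper bound on $\Phi$ is assumed, and the hedge works on all of $\Omega$. The supremum need not be attained: consider a call in a market without options. Theorem~\ref{thm:fin} below gives a condition under which finite portfolios suffice and the supremum is attained. It contains \cite[Theorems 1.3 and 1.4]{ABPS}.

\subsection*{Sharpness}
One would like to replace $\C$ by $\C_1$, or at least by a fixed $\C_\alpha$, and to drop Assumption~\ref{ass}. Neither is possible. It is pointed out in \cite{ABKP} that limits may have to be repeated; we show that arbitrarily long countable iterations occur.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $d=T=x_0=1$ and $\Omega=\R_+$, and let $\alpha$ be a countable ordinal.
\begin{enumerate}[(a)]
\item There is a countable family of bounded continuous options for which $\M_I=\emptyset$, although $\C_\alpha$ contains no free lunch.
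\item There are a countable family of options satisfying the hypotheses of \cite{ABPS}, with $\M_I\ne\emptyset$, and a Borel claim with $|\Phi|\le1$ and $p^M(\Phi)=0$, such that $c+f\ge\Phi$ with $f\in\C_\alpha$ forces $c\ge1$. This remains so if the inequality is only required almost surely under every $\pi\in\M_I$.
\item There is a family of bounded u.s.c.\ options with no free lunch and $\M_I=\emptyset$. It satisfies every condition of Definition~\ref{def:tame} except the VC property.
\item There is a family of continuous options with no free lunch and $\M_I=\emptyset$. Hence Assumption~\ref{ass}(a) cannot be dropped.
\end{enumerate}
\end{theorem}

In (c) and (d) every countable subfamily is consistent with a model. So no notion of arbitrage that uses only countably many options at a time can answer (Q1) for all families. We do not know whether Definition~\ref{def:tame} needs the requirement that $\psi_\theta$ be a limit of continuous functions.

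\subsection*{Organization of the paper}
Theorems~\ref{thm:ftap} and~\ref{thm:sr} are proved in Sections~\ref{sec:ftap} and~\ref{sec:sr}. Section~\ref{sec:ram} treats explicit payoffs, finite portfolios and continuous time. Section~\ref{sec:sharp} contains the proof of Theorem~\ref{thm:sharp}.

\section{Fundamental Theorem of Asset Pricing}\label{sec:ftap}

We begin with the easy direction. As in \cite{ABPS}, we use the following consequence of \cite[Theorems 1 and 2]{JS}: if $\pi$ is a martingale measure and $(\Delta\bullet x)_T^-\in L^1(\pi)$, then $(\Delta\bullet x)_T$ is integrable with mean zero.

\begin{lemma}\label{lem:weak}
If $\pi\in\M_I$ and $f\in\C$, then $f^-\in L^1(\pi)$ and $\pi(f)\le0$.
\end{lemma}
\begin{proof}
The right-hand side of \eqref{eq:adm} is $\pi$-integrable. For $f\in\C_0$ the claim therefore follows from the fact just quoted. It passes to $\C_\alpha$ by Fatou's lemma and transfinite induction.
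\end{proof}

For the converse, separation is only needed in finite dimensions.

\begin{lemma}\label{lem:sep}
Let $G\ni0$ be a convex cone of real functions on a non-empty set $Z$. Let $h:Z\to\R$ satisfy $h\le b+f_0$ for some $b\ge0$ and $f_0\in G$, and suppose that no element of $G$ dominates $h$. Then, for $f_1,\dots,f_N\in G$ and $\eps>0$, there is a finitely supported probability $\mu$ on $Z$ with $\mu(h)\ge-\eps$ and $\mu(f_l)\le\eps$ for $l=1,\dots,N$.
\end{lemma}
\begin{proof}
Otherwise the convex hull of the range of $(h,f_1,\dots,f_N)$ misses the open set $(-\eps,\infty)\times(-\infty,\eps)^N$. Separation gives $a_0,\dots,a_N\ge0$ with sum $1$ such that $a_0h+\eps\le f:=\sum_{l\ge1}a_lf_l$. If $a_0>0$, then $h\le f/a_0$. If $a_0=0$, then $h\le f_0+(b/\eps)f$. Both contradict the hypothesis.
\end{proof}

We shall use the following standard fact twice.
\begin{itemize}
\item[(P)] If $A$ is a non-empty analytic subset of a Polish space and $v_1,v_2,\dots$ are real Borel functions on $A$, there is a continuous surjection $\N^\N\to A$ whose composition with each $v_n$ is continuous.
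\end{itemize}
Indeed, the set $\{(a,v_1(a),v_2(a),\dots):a\in A\}$ is analytic, hence a continuous image of $\N^\N$.

The next proposition settles the countable case. The idea is that the super-linear option of \cite{ABPS} need not be assumed, because a substitute for it can be built step by step. The construction is modelled on the proof of Choquet's capacitability theorem. It is also related to Delbaen's theorem \cite{De} that monetary utility functions on $C_b$ of a Polish space with the Fatou property are represented by countably additive measures.

\begin{proposition}\label{prop:count}
Let $\Omega$ be a non-empty analytic subset of any Polish space and let $u_1,u_2,\dots$ be real Borel functions on $\Omega$. Call the functions $K(1+\sum_{n\le N}|u_n|)$ \emph{weights}. Let $\D$ be a set of functions $\Omega\to(-\infty,\infty]$ which contains all finite non-negative combinations of the $u_n$, and which contains $\liminf_nf_n$ whenever $f_n\in\D$ and $f_n\ge-w$ for a common weight $w$.

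Let $\Phi$ be upper semianalytic and bounded below by minus a weight. Suppose that $\pi(\Phi)\le0$ for every probability $\pi$ on $\Omega$ satisfying
\begin{equation}\label{eq:constr}
u_n\in L^1(\pi),\qquad\pi(u_n)\le0\qquad(n\ge1).
\end{equation}
Then $\Phi\le f$ for some $f\in\D$.
\end{proposition}

\begin{proof}
Suppose that no element of $\D$ dominates $\Phi$. The functions $\Phi\wedge n-1/n$ increase to $\Phi$, and the first of them is bounded below by minus a weight. Hence one of them, say $\Psi=\Phi\wedge b-1/b$, is not dominated by an element of $\D$. We construct $\pi$ with \eqref{eq:constr} and $\pi(\Psi)\ge0$. Then $\pi(\Phi)\ge1/b$, a contradiction.

\smallskip
Step 1. Change of state space.
Choose a weight $w$ with $\Psi>-w$. The set
\[
A=\{(x,r)\in\Omega\times\R:\ -w(x)\le r<\Psi(x)\}
\]
is analytic. By (P) there is a continuous surjection $(\xi,\rho):\N^\N\to A$ such that every $\tilde u_n:=u_n\circ\xi$ is continuous. Note that $\xi$ maps onto $\Omega$.

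Call $h:\N^\N\to\R$ \emph{hedgeable} if $h\le f\circ\xi$ for some $f\in\D$. The function $\rho$ is not hedgeable, since $\Psi(x)=\sup\{\rho(z):\xi(z)=x\}$. Moreover:
\begin{itemize}
\item[$(*)$] If $h_k\uparrow h$, all $h_k$ are hedgeable, and $h_1\ge-w'\circ\xi$ for a weight $w'$, then $h$ is hedgeable.
\end{itemize}
Indeed, if $h_k\le f_k\circ\xi$, then $f_k\ge-w'$ on $\Omega$, so $\liminf_kf_k\in\D$ hedges $h$.

\smallskip
Step 2. A penalty.
For $z=(z_1,z_2,\dots)\in\N^\N$ put
\[
v_{n,k}(z)=n\sum_{l\le n}\Big(\one_{\{z_l>k\}}+(|\tilde u_l(z)|-k)^+\Big).
\]
For fixed $n$ these functions decrease to $0$ as $k\to\infty$, and they are bounded by a weight composed with $\xi$. By $(*)$ we can choose $k_1,k_2,\dots$ recursively so that none of the functions
\[
h_N=\rho-\sum_{n\le N}v_{n,k_n}
\]
is hedgeable. Since $h_N\le\rho\le b$, Lemma~\ref{lem:sep} applies to the cone generated by the $\tilde u_l$. It gives finitely supported probabilities $\mu_N$ on $\N^\N$ with
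\begin{equation}\label{eq:muN}
\mu_N(h_N)\ge-1/N,\qquad\mu_N(\tilde u_l)\le1/N\quad(l\le N).
\end{equation}

\smallskip
Step 3. Compactness.
From \eqref{eq:muN} we get $\mu_N(v_{n,k_n})\le b+1$ for $n\le N$. Hence
\[
\mu_N(z_l>k_n)+\mu_N\big((|\tilde u_l|-k_n)^+\big)\le\frac{b+1}n\qquad(l\le n\le N).
\]
For fixed $n$, the finitely many $\mu_N$ with $N<n$ have finite support. It follows that the laws of each coordinate $z_l$ are tight, so that $(\mu_N)$ is tight, and that each $\tilde u_l$ is uniformly integrable with respect to $(\mu_N)$.

Let $\mu$ be the weak limit of a subsequence. By continuity and uniform integrability, $\tilde u_l\in L^1(\mu)$ and $\mu(\tilde u_l)\le0$. Since $\rho$ is continuous and bounded above, and $\mu_N(\rho)\ge-1/N$, we have $\mu(\rho)\ge0$. The image $\pi$ of $\mu$ under $\xi$ therefore satisfies \eqref{eq:constr} and $\pi(\Psi)\ge\mu(\rho)\ge0$.
\end{proof}

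\begin{remark}\label{rem:apply}
Let $J\subseteq I$ be countable. Let $(u_n)$ enumerate the options $\varphi_i$, $i\in J$, and the gains $\pm\one_B(x_1,\dots,x_t)(x^j_{t+1}-x^j_t)$. Here $0\le t<T$, $j\le d$, and $B$ runs through a countable algebra generating the Borel sets of $(\R^d)^t$. Then \eqref{eq:constr} says that $\pi\in\M_J$. Being bounded below by minus a weight means \eqref{eq:adm} with $F\subseteq J$. So Proposition~\ref{prop:count} applies with $\D=\C$.
\end{remark}

We turn to uncountable families. The VC property enters only through the next lemma, which is Dudley's packing argument \cite{Du}. Write $\psi^{(k)}=(\psi\wedge k)\vee(-k)$.

\begin{lemma}\label{lem:pack}
Let $(\psi_\theta)$ be tame, $k\in\N$ and $\eps>0$. There is $N$ with the following property. For any probabilities $\pi_1,\dots,\pi_N$ on $\Omega$, among any $2^N$ parameters there are two, $\theta$ and $\theta'$, such that $|\pi_j(\psi_\theta^{(k)})-\pi_j(\psi_{\theta'}^{(k)})|\le\eps$ for all $j\le N$.
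\end{lemma}
\begin{proof}
Suppose that this fails for $N$. Let $\Gamma_\theta$ be the subgraph of $\psi_\theta$ and let $\ell$ be the uniform distribution on $[-k,k]$. Then $\pi(\psi_\theta^{(k)})=2k\,(\pi\otimes\ell)(\Gamma_\theta)-k$. So we have $2^N$ subgraphs whose pairwise symmetric differences have mass at least $\eps/(2kN)$ under $\frac1N\sum_j\pi_j\otimes\ell$.

Draw $L=\lceil4kN^2/\eps\rceil$ independent points from this measure. The probability that they miss one of the symmetric differences is at most $4^Ne^{-2N}<1$. Hence the subgraphs cut out $2^N$ different subsets of some set of at most $L$ points. The Sauer--Shelah lemma gives $2^N\le(L+1)^V$, where $V$ is the VC dimension. This is false for large $N$.
\end{proof}

There is no compactness with which to pass from countable subfamilies to $I$. Instead we find a Cantor set of models such that each option is mispriced by only countably many of them, and we average over it. The first step below is the usual kernel construction for $\sigma$-ideals generated by closed sets, cf.\ \cite{So}.

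\begin{proposition}\label{prop:glob}
Let Assumption~\ref{ass} hold, let $\Phi$ be admissible and upper semianalytic, and let $p\in\R$. Enlarge $I_0$ so that it contains a set $F$ as in \eqref{eq:adm} for $\Phi$. Suppose that for every countable $J$ with $I_0\subseteq J\subseteq I$ there is $\pi\in\M_J$ with $\pi(\Phi)\ge p$. Then there is $\pi\in\M_I$ with $\pi(\Phi)\ge p$.
\end{proposition}

\begin{proof}
We may assume that the family $(w_n)$ is closed under adding positive integers. The probabilities on $\Omega$ form an analytic set in the weak topology, and integration of a non-negative Borel (upper semianalytic) function is a Borel (upper semianalytic) function of the measure; see \cite[Chapter 7]{BS}. Therefore
\[
\K=\{\pi\in\M_{I_0}:\pi(\Phi)\ge p\}
\]
is analytic, and it is non-empty. By (P) there is a weakly continuous surjection $z\mapsto\pi_z$ from $\N^\N$ onto $\K$ such that $z\mapsto\pi_z(v)$ is continuous for $v=\|x\|$, for $v=|\varphi_i|$ with $i\in I_0$, and for $v=(w_n-k)^+$ with $n\ge1$, $k=0,1,\dots$. For $i\notin I_0$ the integral $\pi_z(\varphi_i)$ exists in $(-\infty,\infty]$, and we put
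\[
A_i=\{z:\pi_z(\varphi_i)>0\}.
\]
By hypothesis, no countable union of these sets is all of $\N^\N$.

\smallskip
Step 1. Making the sets $A_i$ meagre.
If $\varphi_i$ is l.s.c., put $\psi=\varphi_i$ and $a=0$. Otherwise write $\varphi_i=\psi-a$ with $\psi$ in one of the tame classes and $a\in\R$. Choose $n$ with $\psi\ge-w_n$. Then $\psi^{(k)}-(w_n-k)^+\le\psi$, and the $\pi_z$-integral of the left side tends to $\pi_z(\psi)$ as $k\to\infty$. Hence
\begin{equation}\label{eq:Ai}
A_i=\bigcup_{k\in\N}\ \bigcup_{q\in\mathbb Q,\,q>a}\big\{z:\pi_z(\psi^{(k)})>h_{n,k,q}(z)\big\},
\end{equation}
where $h_{n,k,q}(z):=q+\pi_z((w_n-k)^+)$ is continuous. In the l.s.c.\ case $A_i$ is thus open. In the tame case $z\mapsto\pi_z(\psi^{(k)})$ is a pointwise limit of continuous functions, so $A_i$ is an $F_\sigma$ set.

Let $O$ be the union of all open sets that can be covered by countably many $A_i$. By the Lindel\"of property $O$ can itself be so covered. Hence $Z=\N^\N\setminus O$ is a non-empty Polish space. If $U$ is open and $U\cap Z\subseteq A_i$, then $U\subseteq O\cup A_i$, and so $U\subseteq O$. Thus $A_i\cap Z$ has empty interior in $Z$. It is therefore meagre in $Z$, and it is empty in the l.s.c.\ case.

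\smallskip
Step 2. Generic tuples of models have no common mispricing.
Fix one of the tame classes, a triple $(n,k,q)$ and a rational $\eps>0$. Let $N$ be given by Lemma~\ref{lem:pack}, and define
\begin{align*}
H(z,\theta)&=\pi_z(\psi_\theta^{(k)})-h_{n,k,q}(z),\\
\Theta_0&=\{\theta:\ \{z\in Z:H(z,\theta)>0\}\text{ is meagre in }Z\},\\
B&=\{(z_1,\dots,z_N)\in Z^N:\ \exists\,\theta\in\Theta_0\ \forall j\ \ H(z_j,\theta)>\eps\}.
\end{align*}
The function $H$ is Borel, so $\Theta_0$ is Borel \cite[16.1]{Ke} and $B$ is analytic. We claim that $B$ is meagre.

Suppose not. Since $B$ has the Baire property, it is comeagre in a non-empty open box $U=U_1\times\dots\times U_N$. The Jankov--von Neumann theorem \cite[18.1]{Ke} gives a Baire measurable choice $\vartheta(\mathbf z)\in\Theta_0$ of a witness for $\mathbf z\in B$. It is continuous on a set $D\subseteq B\cap U$ which is a dense $G_\delta$ in $U$ \cite[8.38]{Ke}. For $j\le N$ the set
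\[
E_j=\{(\mathbf z,z')\in D\times U_j:\ H(z',\vartheta(\mathbf z))\le0\}
\]
is Borel, and its section at each $\mathbf z\in D$ is comeagre in $U_j$. By the Kuratowski--Ulam theorem \cite[8.41]{Ke}, $E_j$ is comeagre in $U\times U_j$.

For $(\mathbf z^0,\mathbf z^1)\in U\times U$ and $s\in\{0,1\}^N$ put $\mathbf z^s=(z_1^{s_1},\dots,z_N^{s_N})$. The map $(\mathbf z^0,\mathbf z^1)\mapsto(\mathbf z^s,z_j^{1-s_j})$ is a coordinate projection onto $U\times U_j$, so the preimage of $E_j$ is comeagre. Choose $(\mathbf z^0,\mathbf z^1)$ in all $N2^N$ of these preimages and let $\theta_s=\vartheta(\mathbf z^s)$. Then
\[
H(z_j^0,\theta_s)>\eps\quad\text{if }s_j=0,\qquad H(z_j^0,\theta_s)\le0\quad\text{if }s_j=1.
\]
The measures $\pi_{z_j^0}$ and the $2^N$ parameters $\theta_s$ contradict Lemma~\ref{lem:pack}. This proves the claim.

\smallskip
Step 3. Averaging.
We find a compactly supported probability $m$ on $Z$ with $m(A_i)=0$ for all $i\notin I_0$. If $Z$ has an isolated point, it lies in no $A_i$ by Step~1, and we take the Dirac measure at that point.

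Otherwise we apply the Mycielski--Kuratowski theorem \cite[19.1]{Ke} to the countably many meagre sets $B$ from Step~2. It gives a Cantor set $C\subseteq Z$ such that no tuple of distinct points of $C$ belongs to any of them. Consider a non-l.s.c.\ option $\varphi_i=\psi_\theta-a$ and a triple $(n,k,q)$ occurring in \eqref{eq:Ai}. By Step~1, $\theta\in\Theta_0$. Hence $\{z\in C:H(z,\theta)>\eps\}$ is finite for every rational $\eps>0$. By \eqref{eq:Ai}, $A_i\cap C$ is countable. So any non-atomic probability $m$ on $C$ will do.

Put $\pi=\int\pi_z\,m(dz)$. Continuous functions are bounded on the support of $m$. Therefore $\pi$ integrates $\|x\|$, all $w_n$, and all $\varphi_i$ with $i\in I_0$. Fubini's theorem now shows that $\pi$ is a martingale measure, that $\pi(\Phi)\ge p$, and that $\varphi_i^-\in L^1(\pi)$ and $\pi(\varphi_i)\le0$ for every $i\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ftap}]
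A free lunch is already a free lunch for some countable subfamily $J$. Lemma~\ref{lem:weak}, applied to that subfamily, shows that $\M_J=\emptyset$. Conversely, if $\M_J=\emptyset$ for a countable $J$, then Remark~\ref{rem:apply} with $\Phi=1$ gives $f\in\C$ with $f\ge1$. Thus (i) and (ii) are equivalent. Clearly (iii) implies (ii). Under Assumption~\ref{ass}, (ii) implies (iii) by Proposition~\ref{prop:glob} with $\Phi=0$ and $p=0$.
\end{proof}

\section{Super-Replication Theorem}\label{sec:sr}

\begin{proof}[Proof of Theorem~\ref{thm:sr}]
Lemma~\ref{lem:weak} gives $p^M(\Phi)\le p^R(\Phi)$. It remains to show that for every real $c\ge p^M(\Phi)$ there is $f\in\C$ with $c+f\ge\Phi$.

Enlarge $I_0$ as in Proposition~\ref{prop:glob}. No $\pi\in\M_I$ satisfies $\pi(\Phi)\ge c+1/n$. By that proposition there is a countable $J_n\supseteq I_0$ such that $\pi(\Phi)<c+1/n$ for all $\pi\in\M_{J_n}$. With $J=\bigcup_nJ_n$ we obtain $\pi(\Phi-c)\le0$ for all $\pi\in\M_J$. Proposition~\ref{prop:count} and Remark~\ref{rem:apply} now provide $f\in\C$ with $f\ge\Phi-c$.
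\end{proof}

\begin{remark}
A real-valued Borel claim $\Phi$ need not be admissible. It becomes so if $-\Phi^-$ is added to the options. This only discards the measures for which $\pi(\Phi^-)=\infty$, and it allows multiples of $\Phi^-$ as credit lines. In this sense Theorem~\ref{thm:sr} covers all real-valued Borel claims.
\end{remark}

Taking $\Phi=\infty\cdot\one_A$ and $c=0$ in the proof, and using Lemma~\ref{lem:weak} for the converse, we obtain a path-wise description of the polar sets.

\begin{corollary}
Under the hypothesis of Theorem~\ref{thm:sr}, an analytic set $A\subseteq\Omega$ is null for every $\pi\in\M_I$ if and only if there is $f\in\C$ with $f\ge0$ and $f=\infty$ on $A$.
\end{corollary}

\section{Ramifications of the Super-Replication result}\label{sec:ram}

We first check Assumption~\ref{ass} for payoffs given by formulas. Call a payoff \emph{definable} if it is the restriction to $\Omega$ of a function definable, with real parameters, in the field $(\R,+,\cdot,\exp)$. This includes everything obtained from the coordinates and real constants by finitely many arithmetic operations, exponentials, logarithms, maxima and case distinctions according to inequalities.

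\begin{corollary}\label{cor:def}
Suppose that, with countably many exceptions, each option is definable or l.s.c.\ and satisfies $\varphi_i\ge-K_i(1+\|x\|)$ for some $K_i$. Then there is no free lunch if and only if $\M_I\neq\emptyset$, and the conclusion of Theorem~\ref{thm:sr} holds.
\end{corollary}
\begin{proof}
Let $I_0$ be the set of exceptions and $w_n=n(1+\|x\|)$. There are countably many formulas, so every definable payoff belongs to one of countably many definable families $\psi_\theta(x)$, $\theta\in\R^l$. The exponential field is o-minimal \cite{Wi}. Hence the subgraphs of such a family form a VC class \cite[Chapter 5]{vdD}.

By cell decomposition \cite[Chapter 3]{vdD}, $(\theta,x)\mapsto\psi_\theta(x)$ is continuous on each member of a finite partition into locally closed sets. It is thus Borel, and preimages of open sets under $\psi_\theta$ are $F_\sigma$. By \cite[24.10]{Ke}, $\psi_\theta$ is a pointwise limit of continuous functions. So the family is tame.
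\end{proof}

Next we ask when limits can be dispensed with. Put
\[
p_0(h)=\inf\{c\in\R:\ c+f\ge h\text{ for some }f\in\G\},
\]
and call a real function $u\ge0$ \emph{insurable} if $\inf_{k\in\N}p_0((u-k)^+)\le0$. If $u$ is insurable, so is every $v$ with $0\le v\le K(1+u)$. Part (a) below is a variant of \cite[Theorem 2.1]{CKT} for semicontinuous options without a common growth bound. Part (b) adapts the example in \cite{CO} of call prices that do not vanish at infinity. We include both in order to relate our results to \cite{ABPS}.

\begin{theorem}\label{thm:fin}
Let $\Omega$ be closed, let $I$ be arbitrary, and let all options be l.s.c. Suppose that there is no model-independent arbitrage.
\begin{enumerate}[(a)]
\item If $\|x\|$ and all $\varphi_i^-$ are insurable, then $\M_I\ne\emptyset$. Moreover $p_0(\Phi)=\max_{\pi\in\M_I}\pi(\Phi)$ for every u.s.c.\ $\Phi:\Omega\to\R$ with $\Phi^+$ insurable.
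\item If one of the functions $\|x\|$, $\varphi_i^-$, say $u$, is not insurable, then for some $\delta>0$ the market enlarged by the l.s.c.\ options $\delta-(u-k)^+$, $k\in\N$, has neither a model-independent arbitrage nor a calibrated martingale measure.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We first note that if $\pi$ is a martingale measure with $\varphi_i^+\in L^1(\pi)$ for all $i$, then every insurable Borel $u$ is $\pi$-integrable. Indeed, $u\le c+\sum_na_n\varphi_{i_n}^++(\Delta\bullet x)_T$ for suitable $c,a_n,\Delta$. The gain thus has an integrable negative part, and so it is integrable. Hence $\Phi^+\in L^1(\pi)$ for $\pi\in\M_I$. If also $\Phi^-\in L^1(\pi)$, the fact quoted before Lemma~\ref{lem:weak} gives $\pi(\Phi)\le p_0(\Phi)$; otherwise this inequality is trivial. Note also that $p_0(\Phi)<\infty$.

Let $p\le p_0(\Phi)$ be real. For finite $E\subseteq\G$ and $\eps>0$, Lemma~\ref{lem:sep} with $h=\Phi-p+\eps$ gives a finitely supported $\mu_{E,\eps}$ under which $\Phi$ has mean at least $p-2\eps$ and each $f\in E$ has mean at most $\eps$. Along the resulting net, $\limsup\mu_{E,\eps}(v)\le p_0(v)$ for every real function $v$. Since $\|x\|$ is insurable and $\Omega$ is closed, a subnet converges weakly to a probability $\pi$ on $\Omega$.

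If $v$ is l.s.c., $v^-$ is insurable and $\limsup\mu_{E,\eps}(v)\le0$, then
\[
\pi(v\vee(-k))\le\limsup\mu_{E,\eps}\big(v+(v^--k)^+\big)\le p_0((v^--k)^+).
\]
Hence $v^+\in L^1(\pi)$ and $\pi(v)\le0$. Apply this to $v=\pm(\Delta\bullet x)_T$ with $\Delta$ bounded and continuous, to $v=\varphi_i$, and to $v=p-\Phi$. With the first paragraph we obtain $\pi\in\M_I$ and $\pi(\Phi)\ge p$.

Absence of arbitrage gives $p_0(0)\ge0$, so the choice $\Phi=0$, $p=0$ shows that $\M_I\ne\emptyset$. The choice $p=p_0(\Phi)$ gives the duality, which is trivial if $p_0(\Phi)=-\infty$.

(b) Take $0<\delta<\inf_kp_0((u-k)^+)$. A calibrated measure $\pi$ would integrate $u$ and satisfy $\pi((u-k)^+)\ge\delta$ for all $k$, which is impossible. An arbitrage would have to use the new options. Normalize their total weight to $1$ and let $k$ be the largest index used. Then $\delta+f\ge(u-k)^+$ for some $f\in\G$, contrary to the choice of $\delta$.
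\end{proof}

In the setting of \cite{ABPS}, let $\gamma=\sum_tg(x_t)$. The tangent inequality for the convex function $g\vee g(0)$ shows that $p_0(\gamma)<\infty$. If $u\ge0$ is locally bounded and $u=o(\gamma)$ at infinity, then for each $\delta>0$ we have $(u-k)^+\le\delta(\gamma-\min\gamma)$ for large $k$. So $u$ is insurable. This applies to $\|x\|$, $\varphi_i^-$ and $\Phi^+$, and we recover \cite[Theorems 1.3 and 1.4]{ABPS}.

Finally, Proposition~\ref{prop:count} is not tied to discrete time. Let $\Omega$ be a non-empty analytic set of c\`adl\`ag paths $[0,T]\to\R^d$ starting at $x_0$, with the Skorokhod topology and the canonical filtration $(\mathcal F_t)$. In Definition~\ref{def:str}, use bounded adapted strategies that trade at finitely many deterministic times, and replace $\|x\|$ in \eqref{eq:adm} by a finite sum of terms $|x_t|$. The following result needs none of the hypotheses on paths and options made in \cite{CKPS}, apart from the restriction to a countable family.

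\begin{corollary}
In this continuous-time setting, Theorems~\ref{thm:ftap} and~\ref{thm:sr} hold for every countable family of Borel options.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:weak} is immediate, as the strategies are bounded. Let $Q\subseteq[0,T]$ be a countable dense set containing $0$, $T$ and the times in the lower bound for $\Phi$. Let $(u_n)$ enumerate the options and the gains $\pm\one_B\,(x_T^j-x_t^j)$, where $t\in Q$ and $B$ runs through a countable algebra generating $\mathcal F_t$. Under \eqref{eq:constr}, $x_t$ is the conditional expectation of $x_T$ given $\mathcal F_t$ for $t\in Q$. Right-continuity and backward martingale convergence extend this to all $t$. Now apply Proposition~\ref{prop:count} with $\D=\C$.
\end{proof}

\section{Sharpness of the results}\label{sec:sharp}

Throughout this section $d=T=x_0=1$ and $\Omega=\R_+$. Parts (a) and (d) of Theorem~\ref{thm:sharp} use markets built from trees. Part (a) is an analogue of the classical fact that weak$^*$ sequential closures may have to be iterated transfinitely, see \cite{Mc}.

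Assign distinct even integers $n_s\ge2$ to the finite sequences $s\in\N^{<\N}$, and put
\[
b_s(x)=n_s(1-|x-n_s|)^+,\qquad\pi^s=\tfrac1{n_s}\delta_{n_s}+\big(1-\tfrac1{n_s}\big)\delta_0.
\]
Each $\pi^s$ is a martingale measure, and $\pi^s(b_t)=\one_{\{s=t\}}$. Let $\T\subseteq\N^{<\N}$ be a non-empty tree. The \emph{market of $\T$} consists of the bounded continuous options
\begin{equation}\label{eq:tree}
1\wedge\operatorname{dist}\big(x,\{0\}\cup\{n_s:s\in\T\}\big),\qquad2b_\emptyset-1,\qquad2\sum_{t\in E}b_t-b_s,
\end{equation}
where $s\in\T$ and $E$ is a finite set of children of $s$ in $\T$.

\begin{lemma}\label{lem:tree}
If $\pi$ is a calibrated martingale measure for this market and $q_s=\pi(b_s)$, then $q_\emptyset=1/2$, and for each $s\in\T$ the children of $s$ carry total $q$-mass $q_s/2$. In particular $\T$ has an infinite branch. Conversely, for each infinite branch $y$ the measure $\pi_y=\sum_{n\ge0}2^{-n-1}\pi^{y|n}$ is calibrated.
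\end{lemma}
\begin{proof}
The first option and the martingale condition give $\sum_{s\in\T}q_s=1$. The other options say that $q_\emptyset\le1/2$ and that the children of $s$ carry at most $q_s/2$. So level $n$ carries at most $2^{-n-1}$. As these bounds sum to $1$, all inequalities are equalities. Thus every node of positive mass has a child of positive mass. The converse is checked directly from \eqref{eq:tree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $\T$ be well-founded, with rank function $\rk(s)=\sup\{\rk(t)+1:t\text{ a child of }s\}$, and with $\rk(\emptyset)\ge\omega\alpha+\omega$. Such trees exist for every countable $\alpha$. By Lemma~\ref{lem:tree}, $\M_I=\emptyset$.

Define finitely supported measures
\[
\lambda_s=\sum_{t\subseteq s}2^{|s|-|t|}\pi^t\qquad(s\in\T),
\]
the sum running over the initial segments of $s$. They give the value $0$ to the stock gain $x-1$ and to the first option in \eqref{eq:tree}. They give the value $1$ to the second option and non-positive values to the remaining ones. Consequently
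\begin{equation}\label{eq:base}
\sup_{s\in\T}\lambda_s(f)<\infty\qquad(f\in\C_0).
\end{equation}

\begin{claim}
Let $f\in\C_\beta$ and $M\ge0$ satisfy $\pi^t(f)\ge-M$ for all $t\in\T$. Then $\lambda_s(f)\le M$ whenever $\rk(s)\ge\omega\beta+\omega$.
\end{claim}

We argue by induction on $\beta$, and first show that
\begin{equation}\label{eq:bdd}
\sup\{\lambda_s(f):\rk(s)\ge\omega\beta\}<\infty.
\end{equation}
For $\beta=0$ this is \eqref{eq:base}. For $\beta>0$ write $f=\liminf_nf_n$, with $f_n\in\C_{\beta_n}$, $\beta_n<\beta$ and $\inf_nf_n$ admissible. The options are bounded and each $\pi^t$ has mean $1$. So there is $M'\ge0$ with $\pi^t(f_n)\ge-M'$ for all $t$ and $n$. Since $\omega\beta_n+\omega\le\omega\beta$, the induction hypothesis and Fatou's lemma bound the supremum in \eqref{eq:bdd} by $M'$.

If $t$ is a child of $s$, then $\lambda_t=2\lambda_s+\pi^t$, and so
\[
\lambda_t(f)-M\ge2(\lambda_s(f)-M).
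\]
If $\rk(s)\ge\omega\beta+\omega$, then for every $n$ the node $s$ has a descendant $n$ generations below it whose rank is at least $\omega\beta$. By \eqref{eq:bdd}, $2^n(\lambda_s(f)-M)$ is bounded above in $n$. This proves the claim.

If $f\in\C_\alpha$ is non-negative, the claim with $M=0$ and $s=\emptyset$ gives $\pi^\emptyset(f)\le0$. So $f$ is not a free lunch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Take the super-linear option $((x-2)^+)^2$ and the risk reversals
\[
\pm\big((x-1-k)^+-(1-k-x)^+\big),\qquad k\in[0,1]\cap\mathbb Q.
\]
The hypotheses of \cite{ABPS} hold, and $\M_I$ consists of the probabilities on $[0,2]$ that are symmetric about $1$. Given a Borel set $A\subseteq(0,1]$, let
\[
\Phi(1+y)=-\Phi(1-y)=2\cdot\one_A(y)-1\qquad(0<y\le1),
\]
and let $\Phi=0$ elsewhere. Then $p^M(\Phi)=0$.

Suppose that $c<1$, $f\in\C_\alpha$, and $c+f\ge\Phi$ almost surely under every $\pi\in\M_I$. The measures $\frac12(\delta_{1+y}+\delta_{1-y})$, $0\le y\le1$, belong to $\M_I$. Hence the inequality holds everywhere on $[0,2]$, and $f(1+y)+f(1-y)\le0$ by Lemma~\ref{lem:weak}. For $y\in A$ we get $f(1+y)>0$. For $y\in(0,1]\setminus A$ we get $f(1-y)>0$, and so $f(1+y)<0$. Thus
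\[
A=\{y\in(0,1]:f(1+y)>0\}.
\]
Since $T=1$, the elements of $\C_0$ are continuous. By induction, the sets $\{f>0\}$ with $f\in\C_\alpha$ all lie in one level of the Borel hierarchy, depending only on $\alpha$. The hierarchy is strict \cite[22.4]{Ke}, so we can choose $A$ outside that level.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
The example rests on the familiar contrast between measure and category, cf.\ \cite[Section 6]{De}. Take the options $\one_K$, where $K$ ranges over the nowhere dense compact subsets of $\R_+$. These sets form a Polish space, being a $G_\delta$ in the space of compact sets. The payoffs are jointly Borel and u.s.c., hence pointwise limits of continuous functions.

Countably many such $K$ omit a point of $(0,1)$ and a point of $(1,\infty)$. The martingale measure on these two points is calibrated to them. By Theorem~\ref{thm:ftap} there is no free lunch.

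On the other hand, any probability on $\R_+$ gives mass less than $1/2$ to some dense open set: cover a countable dense set of non-atoms by small intervals. It therefore charges a nowhere dense compact set. So $\M_I=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(d)]
Start from the market of the full tree $\N^{<\N}$. For each non-empty compact $K\subseteq\N^\N$, let $E_K$ be the set of non-empty initial segments of its elements, and add the continuous option
\[
\varphi_K=\sum_{s\in E_K}(-2)^{|s|}b_s.
\]

Let compact sets $K_1,K_2,\dots$ be given. Each $E_{K_n}$ has finite levels, so we can choose $y\in\N^\N$ recursively with $y|n\notin E_{K_n}$ for all $n\ge1$. Then $\varphi_{K_n}\in L^1(\pi_y)$ and
\[
\pi_y(\varphi_{K_n})=\tfrac12\sum_{j=1}^{l}(-1)^j\le0
\]
for some $0\le l<n$. So every countable subfamily has a calibrated martingale measure, and there is no free lunch.

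Now let $\pi$ be calibrated to \eqref{eq:tree}. By Lemma~\ref{lem:tree}, the numbers $2^{|s|+1}q_s$ are the masses of the cylinders under a probability on $\N^\N$. Choose a compact $K$ of probability at least $1/2$. Then level $n$ of $E_K$ has $q$-mass at least $2^{-n-2}$, so that $\pi(\varphi_K^+)=\pi(\varphi_K^-)=\infty$. Hence $\M_I=\emptyset$.
\end{proof}

\end{document}
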